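# Nucleation of equilibrium in planar KCM at every temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two-dimensional kinetically constrained models (KCM) started far from equilibrium. For critical KCM, convergence to equilibrium was known only when the density of facilitating sites is close to 1, which is the opposite of the glassy regime.

We prove the following for every critical or supercritical update family and every temperature. Take any configuration and resample an arbitrarily small fraction of large squares from equilibrium. Then the process converges to equilibrium at stretched exponential speed. A periodic version holds for all update families, at every density above the threshold for a positive spectral gap. Hence the basin of attraction of equilibrium is dense in Ornstein's $\bar d$ distance. The main tools are a diffusive bound on the spreading of relative entropy and a concave entropy functional, which shows that the corners of a frozen region cannot be held in place.

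## 1 Introduction

Kinetically constrained models were proposed in [9] as minimal models of the liquid-glass transition. A spin may be resampled only when enough of its neighbours are in a facilitating state. The equilibrium measure is a product measure, but the dynamics is degenerate and not attractive.

In two dimensions the stationary process is now well understood. Update families split into three classes [2]. The critical class splits further into seven, in each of which the logarithm of the infection time is known up to a constant factor [12, 13]. A glass, however, is prepared out of equilibrium, and much less is known about whether it ever gets there (see [15, Chapter 7]).

Results valid at all temperatures rely on special structure, chiefly orientation [5, 6, 7], which no critical family has. For the one-spin facilitated model and general supercritical families, see [1, 18] at high temperature, [10] for noisy versions and [19] for a survey. The closest predecessor of our work is due to Hartarsky and F. Toninelli [14]. They treat all update families, but need the equilibrium density $q$ of facilitating sites to be close to 1.

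In this paper we treat all planar families with no restriction on $q$ beyond the natural one.

### 1.1 Models

An *update family* $\mathcal U$ is a finite nonempty collection of finite nonempty subsets of $\mathbb Z^2\setminus\{0\}$. A site $x$ is *infected* in $\eta\in\{0,1\}^{\mathbb Z^2}$ if $\eta_x=0$. The *constraint* $c_x(\eta)$ is the indicator that $x+U$ is fully infected for some $U\in\mathcal U$.

Let $\mu$ be the product measure under which each site is infected with probability $q\in(0,1)$. We write $\mu_S$ and $\operatorname{Var}_S$ for the mean and variance over the spins in $S$. In the $\mathcal U$-KCM each site has a rate one Poisson clock and is resampled from $\mu$ at those rings when its constraint holds. Its generator
$$\mathcal Lf=\sum_x c_x\,(\mu_xf-f)$$
is reversible with respect to $\mu$. We denote the law at time $t$ by $\nu_t$. The total variation distance between the restrictions of $\nu$ and $\mu$ to $S$ is $\|\nu-\mu\|_S$. Subsets of $\mathbb R^2$ are identified with their lattice points when needed.

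In *bootstrap percolation*, all sites whose constraint holds become infected at each step and stay so forever. The set of sites eventually infected is the *closure* of the initial set.

### 1.2 Universality setting

A unit vector $u$ is *unstable* if some $U\in\mathcal U$ lies in $\{x:\langle x,u\rangle<0\}$, and *stable* otherwise. The unstable directions form an open set. The family is *subcritical* if every open semicircle contains infinitely many stable directions. The remaining families are the *supercritical* and *critical* ones.

Let $\tilde q_c$ be the infimum of the $q$ for which the bootstrap infection time of the origin under $\mu$ has an exponential tail. We use two known facts (see [11] and [14, Section 3]):

- $\tilde q_c=0$ for supercritical and critical families;
- if $\tilde q_c<1$, then there is an unstable direction.

Moreover, $\tilde q_c$ is the threshold for positivity of the spectral gap of $\mathcal L$ [11].

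### 1.3 Results

**Definition 1.1** (Seeded law). Let $R$ be a positive integer and $\Xi\subset\mathbb Z^2$ a possibly random set. The *seeds* are the squares $R(z+[0,1)^2)$ for $z\in\Xi$. An initial configuration is *$(\Xi,R)$-seeded* if, conditionally on $\Xi$, its restriction to the union of the seeds has law $\mu$.

Nothing is assumed outside the seeds. The configuration there may even depend on $\Xi$ and on the contents of the seeds.

**Theorem 1** (Nucleation of equilibrium). *Let $\mathcal U$ be a two-dimensional critical or supercritical update family, $q\in(0,1)$ and $\theta\in(0,1]$. Let $\Xi$ contain each point of $\mathbb Z^2$ independently with probability $\theta$. There exists $R_0$ such that for every $R\ge R_0$ there is $C<\infty$ with the following property. For every $(\Xi,R)$-seeded initial configuration, every $x\in\mathbb Z^2$ and every $t\ge0$,*
$$\|\nu_t-\mu\|_{x+[-t,t]^2}\le C\exp\big(-t^{1/30}\big).\tag{1.1}$$

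**Theorem 2** (All planar families). *Let $\mathcal U$ be any two-dimensional update family, $q\in(\tilde q_c,1)$ and $\theta>0$. There is a deterministic periodic set $\Xi$ of density at most $\theta$ for which the conclusion of Theorem 1 holds.*

**Corollary 3** (Density of the basin of attraction). *Let $q\in(\tilde q_c,1)$, let $\theta>0$ and let $\nu$ be translation invariant. There is a translation invariant initial law satisfying (1.1) which can be coupled with $\nu$ so that each site differs with probability at most $\theta$.*

To deduce the corollary, resample $\nu$ on the seeds of Theorem 2, shifted by a uniform vector modulo their period.

Thus no planar KCM above $\tilde q_c$ has a glassy phase that survives all sparse perturbations, however low the temperature. Theorem 1 covers all seven critical classes of [12] at once. For critical families finitely many seeds would not do, since finite sets have finite closure.

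**Remark 1.2** (What remains open). It is expected that the KCM converges from the Bernoulli measure of any density $q_0>\tilde q_c$, at exponential speed and in any dimension [14, Section 3]. We do not prove this conjecture. That measure is itself seeded, with
$$\theta=\min\big(q_0/q,\,(1-q_0)/(1-q)\big)^{R^2},$$
but we need $R$ to be large in terms of $\theta$. What we prove is that, in the plane, convergence holds after modifying the initial configuration on a set of arbitrarily small density. We have not optimised the exponent in (1.1).

### 1.4 Organisation

Section 2 describes the mechanisms informally. Section 3 collects static inequalities. In Section 4 we control the flow of entropy, and in Section 5 we show that equilibrium advances in unstable directions. Section 6 converts this into macroscopic growth, and Section 7 proves Theorems 1 and 2.

## 2 Mechanisms

This section is heuristic and is not used in the proofs.

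The background has positive relative entropy per site with respect to $\mu$. In principle it could spend this entropy on freezing the seeds, and we have no description of its evolution. We therefore treat it as an adversary constrained only by reversibility.

**Slow retreat.** The entropy flux through a site is at most the geometric mean of the local dissipation and the local entropy. Consequently entropy spreads no faster than heat, and a seed of size $R$ survives for a time of order almost $R^2$. The first half of this estimate goes back to Holley and Stroock [16], and was adapted to one-dimensional KCM in [19]. The exponential weights we use are in the spirit of Davies [8].

**Erosion.** We need equilibrium to advance by $R$ in time much less than $R^2$. A frozen region bounded by stable directions dissipates only at its corners, each at a rate of order 1. In the plane the adversary can also supply a flux of order 1, so the usual entropy balance is inconclusive.

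Let $M(y)$ be the entropy below level $y$. Near a corner at level $Y$ we have $M(y)\approx(y-Y)^2$. Consider $\int_0^L\sqrt{M(y)}\,dy$ instead of the entropy. A unit dissipated at the corner now counts $\int dy/(y-Y)\approx\log L$, while the flux costs only $(\int dM/M)^{1/2}\approx\sqrt{\log L}$. Hence the corner gives way. We never need to locate it, because we apply the concave function pointwise to the logarithm of the density.

**Growth.** On scale $R$, the equilibrium region therefore has no concave boundary point with unstable normal. A seed touching its boundary plays the role of a helping set in bootstrap percolation, whatever the microscopic difficulty of the direction. Since seeds have positive density, the region grows indefinitely.

**Stability.** Rare failures occur forever. We encode being at equilibrium as a local property of the configuration, and compare its evolution with a noisy eroder automaton, as is done at high temperature in [14].

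## 3 Preliminaries

### 3.1 Conventions

Fix $\mathcal U$ and $q\in(\tilde q_c,1)$. The integer $R$ is always large, and
$$n=\lceil R^{1/25}\rceil,\qquad T=R^{2-1/50}.$$
A quantity is *negligible* if it is $O(\exp(-R^\beta))$ for every $\beta<1/50$, uniformly in the initial law. The constants $c,C>0$ may change from line to line. They may depend on $\mathcal U$, $q$, the direction $u$ and the shapes of the subsets of $\mathbb R^2$ in the statement, but not on $R$, the time or the initial law.

Let $\mathcal N_x=\{x\}\cup\bigcup_{U\in\mathcal U}(x+U)$. For finite $S$, let $f_S$ be the density with respect to $\mu$ of the restriction of $\nu=\nu_t$ to $S$. Set
$$H(S)=\mu(f_S\log f_S),\qquad \mathcal E_S(\phi)=\sum_{x:\,\mathcal N_x\subset S}\mu(c_x\operatorname{Var}_x\phi),\qquad D(S)=\mathcal E_S\big(\sqrt{f_S}\big).$$
Pinsker's inequality gives $\|\nu-\mu\|_S^2\le H(S)$.

The map $(a,b)\mapsto(\sqrt a-\sqrt b)^2$ is convex. So, if $B\subset S\subset S'$ and $\chi\ge0$ depends only on $S\setminus B$, then
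$$\mu\big(\chi\operatorname{Var}_B\sqrt{f_S}\big)\le\mu\big(\chi\operatorname{Var}_B\sqrt{f_{S'}}\big).\tag{3.1}$$
In particular, if each site lies in at most $k$ of the sets $S_i\subset S$, then
$$\sum_iD(S_i)\le kD(S).\tag{3.2}$$

Since $\mu$ is stationary, $(\nu_t+\mu)/2$ is also the law of a KCM. In the proofs of Sections 3–5 we make this replacement, so that **$f_S\ge1/2$**. It only halves the distances to $\mu$.

### 3.2 Bricks

Fix a rational unstable direction $u$ and a corresponding rule $U$. Choose a basis of $\mathbb Z^2$ whose first vector is perpendicular to $u$ and in which $U\subset[-r,r]\times[-r,-1]$. Let $h$ be a large even constant and $w=12rh$.

In this basis, the *brick* $z=(z_1,z_2)\in\mathbb Z^2$ is the translate of $[-w,w)\times[0,h)$ by $((z_1-z_2)w,\ \sigma(z)h)$, where $\sigma(z)=z_1+z_2$. The bricks partition $\mathbb Z^2$, and we identify a set of bricks with its union. The *parents* of $z$ are $z-(1,0)$, $z-(0,1)$ and $z-(1,1)$.

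**Definition 3.1** (Good, deep, tip). A brick is *good* if the closure of its infections contains the corresponding translate of $[-3w/4,3w/4]\times[h/2-r,h/2)$. Otherwise it is *bad*. A *bad path* is a sequence of bad bricks, each a parent of the previous one. Let $\operatorname{len}(z)$ be the supremum of the number of bricks in a bad path starting at $z$. We call $z$ *deep* if one of its parents has $\operatorname{len}\ge n$, and a *tip* if $\operatorname{len}(z)=n$.

Since $q>\tilde q_c$, we can fix $h$ so that a brick is bad with probability at most $1/100$. Set $Q_z=z+[-n,0]^2$ and $z^*=z+[-2n,2n]^2$, both in brick coordinates, and $\Lambda^*=\bigcup_{z\in\Lambda}z^*$. Being a tip depends only on $Q_z$, and being deep depends only on $Q_z\setminus\{z\}$. Moreover,
$$\mu(z\text{ is deep})\le(3/100)^n\le e^{-n}.\tag{3.3}$$

Using $U$, a good brick infects the corresponding translate of $[-w/2,w/2]\times[h/2,3h)$, because it loses at most $r$ columns per row on each side. Hence three good parents infect the whole brick $z$, in boundedly many steps within a bounded neighbourhood $z^+$ of it. These steps are legal moves of the KCM, and they lead to a configuration that does not depend on the original state of $z$. The Cauchy–Schwarz inequality along this path gives, for every local function $\phi$,
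$$\mu\big(\mathbf 1_{\{\text{parents of }z\text{ are good}\}}\operatorname{Var}_z\phi\big)\le C\,\mathcal E_{z^+}(\phi).\tag{3.4}$$

### 3.3 Constrained Poincaré inequalities

The next lemma is a special case of an inequality of Martinelli and C. Toninelli [20] (see also [3]). We include its short proof.

**Lemma 3.2** (Oriented Poincaré inequality). *Let $V$ be a finite set of bricks, and let $\hat c_z$ be the indicator that all parents of $z$ in $V$ are good. Then*
$$\operatorname{Var}_V\phi\le3\sum_{z\in V}\mu_V(\hat c_z\operatorname{Var}_z\phi).$$

*Proof.* Order $V$ by increasing $\sigma$ and let $V_z$ be the set of bricks before $z$. Then $\operatorname{Var}_V\phi=\sum_z\mu_V(\operatorname{Var}_z\mu_{V_z}\phi)$. With $m=\mu(\hat c_z)\ge0.97$, write
$$m\,\mu_{V_z}\phi=\mu_{V_z}(\hat c_z\phi)-\mu_{V_z}\big((\hat c_z-m)\phi\big).$$
The mean $z$-variance of the first term is at most $m\,\mu_V(\hat c_z\operatorname{Var}_z\phi)$.

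For the second term, use the orthogonal decomposition $\phi=\sum_{A\subset V}\phi_A$. Its mean $z$-variance is at most $0.03\sum\mu_V(\phi_A^2)$, where the sum is over those $A\ni z$ for which $A\cap V_z$ is a nonempty set of parents of $z$. The first element of such an $A$ is a parent of $z$, so each $A$ arises for at most three $z$. Altogether,
$$\operatorname{Var}_V\phi\le2.1\sum_z\mu_V(\hat c_z\operatorname{Var}_z\phi)+0.2\operatorname{Var}_V\phi.\qquad\square$$

Partition the bricks into $n\times n$ squares, called *tiles*.

**Lemma 3.3** (Local inequalities). *For every brick $z$, tile $\mathsf T$ and local function $\phi$,*
$$\mu\big(\mathbf 1_{\{z\text{ is not deep}\}}\operatorname{Var}_z\phi\big)\le C\mathcal E_{z^*}(\phi),\tag{3.5}$$
$$\mu\big(\mathbf 1_{\{\mathsf T\text{ contains a tip}\}}\,\phi^2\big)\le C\mathcal E_{\mathsf T^*}(\phi)+e^{-n}\mu(\phi^2).\tag{3.6}$$

*Proof.* Given a finite set $Q$ of bricks, call $z\in Q$ *free* if no bad path starting at a parent of $z$ contains a brick outside $Q$. Let $\mathcal V$ be the set of free bricks.

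A free brick does not start a bad path leaving $Q$, whatever its own state. By induction on $\sigma$, the event $\{\mathcal V=V\}$ therefore does not depend on the bricks of $V$. On this event every parent of a brick of $V$ is either in $V$ or good. So Lemma 3.2 and (3.4) give
$$\sum_V\mu\big(\mathbf 1_{\{\mathcal V=V\}}\operatorname{Var}_V\phi\big)\le C\sum_{z\in Q}\mathcal E_{z^+}(\phi).$$

For (3.5) take $Q=Q_z$. If $z$ is not deep, then it is free.

For (3.6) take $Q=\bigcup_{z\in\mathsf T}Q_z$. All bricks of a longest bad path from a tip in $\mathsf T$ are free. Let $E$ be the event that $V$ contains a bad path of $n$ bricks. Then $\mu_V(E)\le4n^2(3/100)^n\le e^{-n}/2$, and
$$\mu_V(\mathbf 1_E\phi^2)\le2\operatorname{Var}_V\phi+2\mu_V(E)\mu_V(\phi^2).\qquad\square$$

### 3.4 Entropy and deep bricks

Entropy that is not stored in deep bricks is controlled by dissipation. We need this pointwise.

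**Lemma 3.4** (Pointwise entropy bound). *Let $\Lambda$ be a finite set of bricks and $\Lambda^\circ=\{z\in\Lambda:Q_z\subset\Lambda\}$. Let $\mathsf A$ be the number of deep bricks in $\Lambda^\circ$. There is a function $W$ of the configuration in $\Lambda$ such that*
$$\log f_\Lambda\le C\mathsf A+W,$$
*with equality when $\mathsf A=0$, and*
$$\nu\big(W-1+e^{-W}\big)=\nu(W)\le Cn^2D(\Lambda^*)+C\sum_{z\in\Lambda\setminus\Lambda^\circ}\nu(z\text{ is deep}).\tag{3.7}$$
*In particular,*
$$H(\Lambda)\le Cn^2D(\Lambda^*)+C\sum_{z\in\Lambda}\nu(z\text{ is deep}).\tag{3.8}$$

*Proof.* Order $\Lambda$ by increasing $\sigma$. Let $f_{\le z}$ and $f_{<z}$ be the densities on the corresponding initial segments, and set $\Delta_z=\log(f_{\le z}/f_{<z})\le C$. Let $\chi_z$ be the indicator that $z$ belongs to $\Lambda^\circ$ and is deep. It depends only on earlier bricks. Define
$$W=\sum_z(1-\chi_z)\Delta_z.$$
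The first claim is immediate. Given the earlier bricks, $e^{-\Delta_z}$ has mean 1 under $\nu$. Hence $\nu(e^{-W})=1$.

The logarithmic Sobolev inequality on a single brick and (3.1) give
$$\nu\big((1-\chi_z)\Delta_z\big)\le C\mu\big((1-\chi_z)\operatorname{Var}_z\sqrt{f_{\le z}}\big)\le C\mu\big((1-\chi_z)\operatorname{Var}_z\sqrt{f_{\Lambda^*}}\big).$$
On the event that $z$ is not deep we apply (3.5). The complementary event contributes only if $z\notin\Lambda^\circ$, and then at most $C\nu(z\text{ is deep})$. Each site lies in $O(n^2)$ of the sets $z^*$, so summing over $z$ yields (3.7). $\square$

## 4 Entropy balance

### 4.1 The flux inequality

A *level function* is a map $\lambda:\mathbb Z^2\to[0,\infty)$ which changes by at most $C$ between neighbouring sites, and whose sublevel sets $\Lambda_y=\{\lambda\le y\}$ satisfy $|\Lambda_y|\le C(R+y)^2$.

We blur the boundary of $\Lambda_y$ as follows. Let $(e_x)$ be independent exponential variables of mean 1, with expectation denoted by $\mathbf E$, and set
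$$S_y=\{x:\lambda(x)+e_x\le y\}\subset\Lambda_y,\qquad\pi_x(y)=e^{\lambda(x)-y}\mathbf 1_{\{y\ge\lambda(x)\}}.$$
Thus $\pi_x$ is the density of the level at which $x$ enters. The blurring lets us compare boundary terms with entropy increments.

On $[1/2,\infty)$, let $g$ be either the constant 1 or
$$g(s)=(M+\log s)^{-1/2},\qquad M\ge3.$$
In both cases $g\le1$ is non-increasing, $s^{1/4}g(s)$ is non-decreasing and $sg(s)$ is concave. For a positive function $\psi$, define $\Phi_\psi$ by
$$\Phi_\psi(1)=\Phi_\psi'(1)=0,\qquad\Phi_\psi''(s)=\psi(s)/s,$$
and set $H_\psi(S)=\mu(\Phi_\psi(f_S))$. This is non-negative and non-decreasing in $S$, and $H_1=H$. Finally, put
$$d_x(y)=\mathbf E\,\mu\big(c_x\operatorname{Var}_x\sqrt{f_{S_y\cup\mathcal N_x}}\big),\qquad J(y)=\sum_x\pi_x(y)d_x(y).$$

**Lemma 4.1** (Flux). *For almost every $y\ge0$, with $C$ independent of $M$,*
$$\partial_t\mathbf EH_g(S_y)\le-4\,\mathbf E\,\mathcal E_{S_y}\Big(\sqrt{f_{S_y}\,g(f_{S_y})}\Big)+C\Big(J(y)\,\partial_y\mathbf EH_{g^2}(S_y)\Big)^{1/2}.$$

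*Proof.* Fix a finite set $S$, a site $x\in S$ and the spins off $x$. Let $a\le b$ be the two values of $f_S$ as $\eta_x$ varies. Let $a',b'$ be the values of $f_{S\cup\mathcal N_x}$ at the same two configurations. By reversibility,
$$\partial_tH_g(S)=-q(1-q)\sum_{x\in S}\mu\Big(c_x\,(b'-a')\big(\Phi_g'(b)-\Phi_g'(a)\big)\Big).\tag{4.1}$$

If $\mathcal N_x\subset S$, then $a'=a$ and $b'=b$. By Cauchy–Schwarz,
$$(b-a)\big(\Phi_g'(b)-\Phi_g'(a)\big)\ge\Big(\int_a^b\sqrt{g(s)/s}\,ds\Big)^2\ge4\big(\sqrt{bg(b)}-\sqrt{ag(a)}\big)^2.$$
These sites produce the first term of the lemma.

For the other sites, define $I_x(S)=\mu\big(g(b)^2(b-a)^2/b\big)$. We have $a'-b'\le2\sqrt{a'}\,|\sqrt{a'}-\sqrt{b'}|$, and the average of $a'$ over $\mathcal N_x\setminus S$ is $a$. Moreover, since $s^{1/4}g(s)$ is non-decreasing,
$$\sqrt a\,\big(\Phi_g'(b)-\Phi_g'(a)\big)\le\int_a^b\frac{g(s)}{\sqrt s}\,ds\le4g(b)\frac{b-a}{\sqrt b}.$$
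By Cauchy–Schwarz, the term of $x$ in (4.1) is therefore at most
$$C\Big(\mu\big(c_x\operatorname{Var}_x\sqrt{f_{S\cup\mathcal N_x}}\big)\,I_x(S)\Big)^{1/2}.\tag{4.2}$$

We need two properties of $I_x$:
$$I_x(S)\le C\big(H_{g^2}(S)-H_{g^2}(S\setminus\{x\})\big),\qquad I_x(S)\le CI_x(S\cup\mathcal N_x).\tag{4.3}$$
The first holds because $\Phi_{g^2}''\ge g(b)^2/b$ on $[a,b]$. For the second, note that $f_{S\cup\mathcal N_x}\le Cf_S$ pointwise. So $g(b)^2/b$ is at most $C$ times the same expression evaluated at $\max(a',b')$. We conclude by Jensen's inequality, since $b-a$ is an average of $b'-a'$.

Now take $S=S_y$ and let $F_x=\{x\in S_y,\ \mathcal N_x\not\subset S_y\}$. This event has probability at most $C\pi_x(y)$ and is independent of $S_y\cup\mathcal N_x$. Hence the first factor under the root in (4.2), multiplied by $\mathbf 1_{F_x}$, has mean at most $C\pi_x(y)d_x(y)$.

For the second factor we claim that
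$$\mathbf E\big[\mathbf 1_{F_x}I_x(S_y)\big]\le C\pi_x(y)\,\mathbf EI_x(S_y\cup\{x\}).\tag{4.4}$$
If $y-\lambda(x)$ is bounded by a constant, this is clear. Otherwise $\mathcal N_x\subset S_y$ with probability at least $1/2$, so that $\mathbf EI_x(S_y\cup\mathcal N_x)\le2\mathbf EI_x(S_y\cup\{x\})$. Then (4.4) follows from the second part of (4.3) and independence.

Finally, by Russo's formula and the first part of (4.3),
$$\sum_x\pi_x(y)\,\mathbf EI_x(S_y\cup\{x\})\le C\,\partial_y\mathbf EH_{g^2}(S_y).$$
Summing (4.2) with the Cauchy–Schwarz inequality completes the proof. $\square$

### 4.2 Exponential weights

For $n\le\ell\le R$ define
$$\mathcal H=\frac1\ell\int_0^\infty e^{-y/\ell}\,\mathbf EH(S_y)\,dy,\qquad\mathcal D=\frac1\ell\int_0^{R^2}e^{-y/\ell}D(\Lambda_y)\,dy.$$

**Lemma 4.2** (Weighted balance). *We have*
$$\partial_t\mathcal H\le-c\,\mathcal D+C\ell^{-2}\mathcal H,\tag{4.5}$$
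$$H(\Lambda_y)\le Ce^{y/\ell}\,\mathcal H\qquad\text{for }y\le R^2.\tag{4.6}$$
*If $\lambda$ is constant on bricks, then also*
$$\mathcal H\le Cn^2\mathcal D+C\sum_ze^{-\lambda(z)/\ell}\,\nu(z\text{ is deep})+e^{-R/2}.\tag{4.7}$$

*Proof.* For $y\le R^2$ we have $\Lambda_y\subset S_{y+n}$ with probability at least $1/2$. This gives (4.6). It also gives $\mathcal D\le C\mathcal D'$, where
$$\mathcal D'=\frac1\ell\int_0^\infty e^{-y/\ell}\,\mathbf ED(S_y)\,dy=\sum_x\frac1\ell\int_0^\infty e^{-y/\ell}\,\mathbf P(\mathcal N_x\subset S_y)\,d_x(y)\,dy.$$

By (3.1), $d_x$ is non-decreasing. So the term of $x$ in this sum is at least $ce^{-y/\ell}d_x(y)$ for every $y\ge\lambda(x)$. Integrating against $\pi_x$, we obtain $\int e^{-y/\ell}J(y)\,dy\le C\mathcal D'$. Integration by parts gives $\int e^{-y/\ell}\partial_y\mathbf EH(S_y)\,dy=\mathcal H$. Hence Lemma 4.1 with $g=1$ yields
$$\partial_t\mathcal H\le-4\mathcal D'+C\ell^{-1}\sqrt{\mathcal D'\mathcal H},$$
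which implies (4.5).

For (4.7), integrate (3.8) for $\Lambda_y$ over $y\le R^2-Cn$, using $\Lambda_y^*\subset\Lambda_{y+Cn}$. For larger $y$ use $H(\Lambda_y)\le C|\Lambda_y|$. $\square$

### 4.3 Retreat and gluing

In the next two statements, $K$ is a compact subset of a bounded open set $O\subset\mathbb R^2$.

**Proposition 4.3** (Slow retreat). *If $\nu_0=\mu$ on $RO$, then for all $t\ge0$*
$$\|\nu_t-\mu\|_{RK}\le R^C\exp\Big(-\frac{cR^2}{t+R^{3/2}}\Big).$$
*In particular, this is negligible for $t\le kT$ with $k$ fixed.*

*Proof.* Let $\lambda$ be the distance to $RK$. At time 0 we have $H(\Lambda_y)=0$ for $y<cR$, so $\mathcal H\le R^Ce^{-cR/\ell}$. By (4.5) and (4.6), at time $t$
$$H(RK)\le R^C\exp\big(Ct/\ell^2-cR/\ell\big).$$
Take for $\ell$ a large constant multiple of $t/R+\sqrt R$. If this exceeds $R$, there is nothing to prove. $\square$

**Proposition 4.4** (Gluing). *For every initial law,*
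$$\|\nu_R-\mu\|_{RK}^2\le R^C\Big(e^{-n}+\int_0^R\sum_{z\subset RO}\nu_t(z\text{ is deep})\,dt\Big).$$

*Proof.* Let $\lambda$ be, on each brick, the distance from that brick to $RK$, and let $\ell=\sqrt R$. Since $n^2\ll\ell^2$, (4.5) and (4.7) give
$$\partial_t\mathcal H\le-cn^{-2}\mathcal H+C\sum_{z\subset RO}\nu_t(z\text{ is deep})+R^Ce^{-c\sqrt R}.$$
Initially $\mathcal H\le CR^2$. We conclude by Grönwall's lemma and (4.6). The term $e^{-n}$ absorbs the errors, including the one from replacing $\nu_t$ by $(\nu_t+\mu)/2$, by (3.3). $\square$

## 5 Erosion

Let $\mathbb D_u=\{x\in\mathbb R^2:\|x\|<1,\ \langle x,u\rangle<0\}$, and let $B(x,s)$ denote the open disc. Our goal in this section is the following.

**Proposition 5.1** (Advance in unstable directions). *For every rational unstable direction $u$ there is $\delta_u>0$ such that the following holds for all $x\in\mathbb R^2$ and $s>0$. If $\nu_0=\mu$ on $R(x+s\mathbb D_u)$, then $\|\nu_T-\mu\|_{RB(x,\delta_us)}$ is negligible.*

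We use the bricks associated with $u$ and work in brick coordinates. Set
$$\Gamma=\log R,\qquad\ell=R^{49/50}\,\Gamma^{1/8}.$$
Let $L$ be a multiple of 100 in $[C_1\ell,C_1\ell+100]$, where $C_1$ is an absolute constant chosen in Section 5.2. Note that $n\le L^{1/20}$.

### 5.1 A corner cannot be held

Consider the level function
$$\lambda(z)=\max\big(2z_1+z_2,\ z_1+2z_2,\ -\sigma(z)\big).$$
We denote its sublevel sets, which are triangles, by $\Delta_y$. Take $g(s)=(M+\log s)^{-1/2}$ with $M=L^{3/2}$, and define
$$\mathcal K=\int_0^L\mathbf EH_g(S_y)\,dy,\qquad D=D(\Delta_{2L}).$$
Let $a$, $a^\uparrow$ and $a^\downarrow$ be the $\nu_t$-probabilities that there is a deep brick in $\Delta_L$, in $\Delta_{L/2}$ and in $\Delta_L\cap\{\sigma\le2\}$ respectively.

**Lemma 5.2** (Logarithmic gain). *We have*
$$0\le\mathcal K\le CL^2\sqrt\Gamma\,(a+D),\tag{5.1}$$
$$\partial_t\mathcal K\le-c\,\Gamma\,(a^\uparrow-a^\downarrow)+C\sqrt\Gamma\,(a+D)+e^{-n/2}.\tag{5.2}$$

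*Proof.* For $y\le L$, let $\mathsf A_y$ and $W_y$ be given by Lemma 3.4 for $\Delta_y$. Since $\Delta_y\setminus\Delta_y^\circ$ has $O(nL)$ bricks,
$$\nu(W_y)\le CnL\,(a+D),\qquad H(\Delta_L)\le CL^2(a+D).\tag{5.3}$$

*Size and flux.* Write $f=f_{\Delta_L}$. Since $f\ge1/2$ and $\log f\le CL^2$, we always have $\Phi_{g^2}(f)\le C\Gamma f$. When $\mathsf A_L=0$ we have $f=e^{W_L}$, and so
$$\Phi_{g^2}(f)\le\tfrac2M\Phi_1(f)=\tfrac2Mf\,\big(W_L-1+e^{-W_L}\big).$$
By (3.7) and (5.3), it follows that
$$H_{g^2}(\Delta_L)\le C\Gamma\,(a+D).\tag{5.4}$$
We have $g\le s+g^2/s$ for all $s>0$. Therefore $\mathcal K\le L\big(sH(\Delta_L)+H_{g^2}(\Delta_L)/s\big)$, and taking $s=\sqrt\Gamma/L$ proves (5.1).

Next, $\int_0^LJ(y)\,dy\le D$ by (3.1). So Lemma 4.1 and (5.4) give
$$\partial_t\mathcal K\le-4\int_0^L\mathbf E\,\mathcal E_{S_y}\Big(\sqrt{f_{S_y}g(f_{S_y})}\Big)dy+C\sqrt\Gamma\,(a+D).\tag{5.5}$$

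*Dissipation at the tips.* Let $N_y$ be the number of tiles which meet $\Delta_y$ and contain a tip. Choose $C_2$ so that $\mathsf T^*\subset\Delta_{y-n}$ for every tile $\mathsf T$ meeting $\Delta_{y-C_2n}$. We have $\Delta_{y-n}\subset S_y$ except with probability $CL^2e^{-n}$. On this event we sum (3.6) over those tiles, whose enlargements have bounded overlap. Concavity of $sg(s)$ then lets us pass from $S_y$ to the larger set $\Delta_y$. The result is
$$\mathbf E\,\mathcal E_{S_y}\Big(\sqrt{f_{S_y}g(f_{S_y})}\Big)\ge c\,\nu\big(g(f_{\Delta_y})\,N_{y-C_2n}\big)-L^Ce^{-n}.\tag{5.6}$$

*The logarithm.* Let $E$ be the event that there is a deep brick in $\Delta_{L/2}$, but none in $\Delta_L\cap\{\sigma\le2\}$. Then $\nu(E)\ge a^\uparrow-a^\downarrow$. Fix a configuration in $E$ and let $Y=\min\{y:N_y\ge1\}$.

A deep brick has a parent which is either a tip or deep. On $\{\sigma\ge0\}$ we have $\lambda(z)=\sigma(z)+\max(z_1,z_2)$. So, following parents from a deep brick $z\in\Delta_L$, we remain in $\Delta_L\cap\{\sigma\ge1\}$ and reach a tip $z'$ with
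$$\lambda(z)\ge\lambda(z')+\|z-z'\|_1.$$
Consequently $Y\le L/2$, and
$$\mathsf A_y\le CN_y\,(y-Y+n)^2\qquad\text{for }y\le L.$$

Call $y\in[Y+\sqrt M,\,Y+L/2]$ *regular* if $N_y\le2N_{y-C_2n}$ and $W_y\le M$. For regular $y$ we have $M+\log f_{\Delta_y}\le CN_y(y-Y)^2$, and hence
$$g(f_{\Delta_y})\,N_{y-C_2n}\ge\frac{c}{y-Y}.$$
The function $N_y$ is non-decreasing and at most $CL^2$. So the integral of $\log_2(N_y/N_{y-C_2n})$ over our interval is at most $Cn\Gamma$. The first condition of regularity therefore fails on a set of length at most $Cn\Gamma=o(\sqrt M)$. Thus, on $E$,
$$\int_0^Lg(f_{\Delta_y})\,N_{y-C_2n}\,dy\ge c\,\Gamma-\frac C{\sqrt M}\int_0^L\mathbf 1_{\{W_y>M\}}\,dy.$$

By (3.7) and Markov's inequality, $\nu(W_y>M)\le\nu(W_y)/(M-1)$. By (5.3), the last term above has mean at most $CnL^2M^{-3/2}(a+D)\le a+D$. Inserting this in (5.6) and (5.5) proves (5.2). $\square$

### 5.2 Summing over positions

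*Proof of Proposition 5.1.* Consider the norm
$$\rho(z)=|\sigma(z)|+|z_1-z_2|/100.$$
Let $m=\varepsilon sR$, where $\varepsilon>0$ is small depending on $u$. Place the origin of the brick coordinates so that $Rx$ lies within bounded distance of the brick $(m/8,m/8)$.

Then $\{\rho\le2m,\ \sigma\le m/8\}$ lies in $RK$ for a compact set $K\subset x+s\mathbb D_u$. Also, $\{\rho\le m/2\}$ contains $RB(x,\delta_us)$ for a suitable $\delta_u>0$. By Proposition 4.3 and (3.3), for $t\le T$,
$$\nu_t(z\text{ is deep})\le e^{-cR^{1/50}}\qquad\text{if }\rho(z)\le3m/2\text{ and }\sigma(z)\le m/10.\tag{5.7}$$
Below, $\mathsf e$ stands for any quantity bounded by $R^Ce^{-m/\ell}$. Since $m/\ell=o(R^{1/50})$, this includes the bound in (5.7).

Partition the bricks into squares $z^i+[0,L/100)^2$. Let $a_i$ be the probability that the $i$-th square contains a deep brick, and set
$$\gamma_i=e^{-\rho(z^i)/\ell},\qquad\mathsf a=\sum_i\gamma_ia_i,\qquad I=\{i:\rho(z^i)\le m,\ \sigma(z^i)\ge2L\}.$$
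By (5.7), the indices outside $I$ contribute $\mathsf e$ to $\mathsf a$. Define $\mathcal H$ and $\mathcal D$ as in Section 4.2, with level function $\rho$.

For $i\in I$, apply Lemma 5.2 translated by $z^i-(L/10,L/10)$. Denote the resulting quantities by $\mathcal K_{(i)}$, $a_{(i)}$, $a^\uparrow_{(i)}$, $a^\downarrow_{(i)}$ and $D_{(i)}$. The translate of $\Delta_{L/2}$ contains the $i$-th square, so $a^\uparrow_{(i)}\ge a_i$.

On $\Delta_L$ we have $|z_1-z_2|\le5L$ and $\sigma\ge-L$. So every square $j$ meeting the translate of $\Delta_L\cap\{\sigma\le2\}$ satisfies $\sigma(z^j)\ge0$ and
$$\rho(z^j)\le\rho(z^i)-L/5+2+6L/100\le\rho(z^i)-L/10.$$
Each $j$ arises for at most $C_0$ indices $i$, where $C_0$ is an absolute constant. Choose $C_1$ so that $C_0e^{-C_1/10}\le1/2$. Then
$$\sum_{i\in I}\gamma_i\big(a^\uparrow_{(i)}-a^\downarrow_{(i)}\big)\ge\mathsf a/2-\mathsf e.$$

We also have $\sum_I\gamma_ia_{(i)}\le C\mathsf a$. By (3.2), the sum of $D_{(i)}$ over $\rho(z^i)\le y-CL$ is at most $CD(\{\rho\le y\})$. Integrating in $y$ gives $\sum_I\gamma_iD_{(i)}\le C\mathcal D$. Finally, (4.7) reads
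$$\mathcal H\le Cn^2\mathcal D+C\ell^2\mathsf a+\mathsf e.$$

Our Lyapunov function is
$$\mathcal F=\mathcal H+\Gamma^{-3/4}\sum_{i\in I}\gamma_i\,\mathcal K_{(i)}.$$
By (4.5) and (5.2),
$$\begin{aligned}\partial_t\mathcal F&\le-c\mathcal D+C\big(n^2\ell^{-2}\mathcal D+\mathsf a\big)-c\Gamma^{1/4}\mathsf a+C\Gamma^{-1/4}(\mathsf a+\mathcal D)+\mathsf e\\&\le-c\big(\mathcal D+\Gamma^{1/4}\mathsf a\big)+\mathsf e.\end{aligned}$$
By (5.1), on the other hand,
$$\mathcal F\le C\ell^2\Gamma^{-1/4}\big(\mathcal D+\Gamma^{1/4}\mathsf a\big)+\mathsf e.$$
Hence $\partial_t\mathcal F\le-c\Gamma^{1/4}\ell^{-2}\mathcal F+\mathsf e$ on $[0,T]$. Initially $\mathcal F\le R^C$, and $\Gamma^{1/4}\ell^{-2}T=R^{1/50}$. So at time $T$ we have $\mathcal H\le\mathcal F\le\mathsf e$. By (4.6),
$$H(\{\rho\le m/2\})\le R^Ce^{-m/(2\ell)},$$
which is negligible. $\square$

## 6 Macroscopic growth

We often *restart* the process, in the following sense. If $\|\nu_t-\mu\|_S\le\varepsilon$, then $\nu_t$ is within total variation distance $\varepsilon$ of a law equal to $\mu$ on $S$. By the Markov property we may use that law as a new initial law, at a cost of $\varepsilon$.

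### 6.1 The macroscopic closure

**Definition 6.1** (Macroscopic closure). Let $O\subset\mathbb R^2$ be bounded and open. We say that $O$ *melts* a compact set $K$ if, for some integer $k\ge0$, the distance $\|\nu_{kT}-\mu\|_{RK}$ is negligible whenever $\nu_0=\mu$ on $RO$. Let $\langle O\rangle$ be the union of the interiors of all such $K$.

The set $\langle O\rangle$ is open and contains $O$. It is increasing in $O$ and commutes with integer translations.

**Lemma 6.2** (Properties of the closure).

1. *Let $K\subset\langle O\rangle$ be compact and let $k$ be a sufficiently large fixed integer. If $\nu_0=\mu$ on $RO$, then $\|\nu_t-\mu\|_{RK}$ is negligible, uniformly in $t\in[kT,3kT]$.*
2. *If $u$ is rational and unstable and $x+s\mathbb D_u\subset\langle O\rangle$, then $B(x,\delta_us)\subset\langle O\rangle$.*

*Proof.* Cover a compact neighbourhood $K'\subset\langle O\rangle$ of $K$ by the interiors of finitely many sets melted by $O$. Take $k$ larger than all the corresponding integers. Restart at the corresponding times and apply Proposition 4.3 and (3.3). This shows that every brick in $RK'$ is deep with negligible probability at each time in $[kT-R,3kT]$. Proposition 4.4, applied on $[t-R,t]$, proves the first claim.

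For the second, apply the first to the closure of $x-\varepsilon u+(s-2\varepsilon)\mathbb D_u$. Then restart, use Proposition 5.1 and let $\varepsilon\to0$. $\square$

### 6.2 Seeds as helping sets

For a large integer $b$ and $z\in\mathbb Z^2$, define the *cell* $\mathsf C_z$, its enlargement and its window by
$$\mathsf C_z=b(z+[0,1]^2),\qquad\mathsf C_z^+=b(z+[-1,2]^2),\qquad\mathsf W_z=b(z+[-5,5]^2).$$
Let $O_z$ be the interior of the union of the squares $z'+[0,1]^2$ with $z'\in\Xi\cap\mathsf W_z$. The lattice points of $RO_z$ belong to seeds.

For Theorem 2 we now specify $\Xi$. Fix a rational unstable direction $u$. We take a periodic set, of density at most $\theta$, whose squares cover a family of equally spaced strips of width 1 perpendicular to $u$.

**Proposition 6.3** (Cells are melted). *In the setting of Theorem 1 or Theorem 2, the probability that $\mathsf C_z^+\subset\langle O_z\rangle$ tends to 1 as $b\to\infty$, uniformly in $z$.*

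The periodic case is immediate. By Lemma 6.2(2) with $s=1$, a long piece of strip in $\langle O_z\rangle$ extends by a fixed amount in direction $u$, while losing length at most 2. Boundedly many such steps reach the next strip.

We turn to Theorem 1. Since $\mathcal U$ is not subcritical, there is a unit vector $v$ such that the rational unstable directions are dense in the closed semicircle $\{u:\langle u,v\rangle\ge0\}$. Write $\mathcal O=\langle O_z\rangle$. Call a point a *kernel* if the closed unit disc around it lies in $O_z$. A circle of radius $r$ is *helped* if each of its arcs of length $r^{1/4}$ contains a kernel.

**Lemma 6.4** (Growth of discs). *Let $r$ be large and $\varepsilon=r^{-1/2}$. If $B(x,r)\subset\mathcal O$ and its boundary is helped, then*
$$B(x+v/10,\ r+\varepsilon/10)\subset\mathcal O.$$

*Proof.* Suppose that a point $p$ of the new disc is not in $\mathcal O$. Write $p=x+(r+s)e$, with $\|e\|=1$ and $s\ge0$. Then $s<(\varepsilon+\langle e,v\rangle)/10$, so $s<1/5$ and $\langle e,v\rangle>-\varepsilon$. Pick a rational unstable direction $u$ with $\|u-e\|\le2\varepsilon$.

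Use orthonormal coordinates with origin $x+re$ and vertical direction $u$. Choose a kernel on the circle on each side of the origin, at arc distance between 1 and $2r^{1/4}$ from it. Along the arc between the two kernels, the height is $O(r^{-1/4})$.

Let $P$ be the closed rectangle with heights in $[-1/2,1/2]$ whose vertical sides pass through the two kernels. Its vertical sides lie in the unit discs around the kernels, and its bottom side lies in $B(x,r)$. So these three sides are in $\mathcal O$.

The compact set $P\setminus\mathcal O$ contains $p$, whose height is less than $1/2$. A lowest point of this set is therefore interior to $P$, and a small open half-disc below it lies in $\mathcal O$. This contradicts Lemma 6.2(2). $\square$

*Proof of Proposition 6.3.* A point well inside $\mathsf W_z$ is a kernel with probability at least $\theta^{25}$, and these events are independent for points at mutual distance at least 10. So a circle of radius $r$ well inside $\mathsf W_z$ fails to be helped with probability at most $Cr\exp(-cr^{1/4})$, where the constants now depend on $\theta$.

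Define $r_{i+1}=r_i+r_i^{-1/2}/10$, so that $r_i$ is of order $i^{2/3}$ for large $i$. Take $r_0$ so large that these failure probabilities sum to at most $1/2$. The $i$-th circle from a point $x$ is the one with centre $x+iv/10$ and radius $r_i$.

Fix an integer point $x_0\in\mathsf C_z^+$ and let $J=\lfloor\sqrt b\rfloor$. Consider the starting points $x_j=x_0-jJv$ for $1\le j\le J$. Say that $x_j$ *succeeds* if $B(x_j,r_0)\subset O_z$ and its first $J$ circles are helped. By the Harris inequality this has probability at least $c$. It depends only on $\Xi$ within distance $J/3$ of $x_j$, so these events are independent.

Thus, except with probability $C\exp(-b^c)$, some $x_j$ succeeds and, for every $j$, all circles from $x_j$ with index in $[J,10J^2]$ are helped. All these circles lie well inside $\mathsf W_z$. On this event, $10jJ$ applications of Lemma 6.4 give $B(x_0,r_0)\subset\mathcal O$. A union bound over $x_0$ completes the proof. $\square$

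## 7 Convergence

### 7.1 Two external results

The first is domination by product measures [17]. A finitely dependent family of events on $\mathbb Z^2$, each of probability at most $\varepsilon$, is stochastically dominated by independent events of probability $C\varepsilon^c$. The constants depend only on the range of dependence.

The second concerns cellular automata on $\{0,1\}^{\mathbb Z^2}$. An automaton is an *eroder* if it removes every finite set of zeros in finite time. The next statement is the exponential decay result for perturbed automata in [14], which builds on Toom's theorem [21]. It is proved there for the upper invariant trajectory, which has more zeros than the one below.

**Theorem 7.1** (Noisy eroders). *Fix a monotone eroder and a range $r$. Start from the all-ones configuration, and after each step set each site to 0 independently with probability $\delta$. If $\delta$ is small enough, then a given space-time point is joined to a point at distance at least $s$ by a chain of zeros, with steps of length at most $r$, with probability at most $Ce^{-cs}$.*

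Fix a rational unstable direction $u$ and its bricks. For finite sets $A,B\subset\mathbb Z^2$, let $\Psi_{A,B}$ be the automaton in which $z$ takes the value 1 if and only if the previous configuration is 1 on all of $z+A$ or on all of $z+B$.

Suppose that $\langle\cdot,u\rangle\ge-5$ on $A$ and $\langle\cdot,u\rangle\le-8$ on $B$. Then a zero at time $i$ requires two initial zeros at distance at least $3i$ from each other. So $\Psi_{A,B}$ is an eroder. We take
$$A=[-2,2]^2\cap\mathbb Z^2,\qquad B=\{z\in\mathbb Z^2:\|z\|\le b',\ \langle z,u\rangle\le-10\},$$
where $b'$ is a large constant depending only on $\delta_u$. Let $A'$ and $B'$ be the sets of lattice points within $\ell^\infty$ distance 1 of the convex hulls of $A$ and $B$. Both $\Psi=\Psi_{A,B}$ and $\Psi'=\Psi_{A',B'}$ are eroders.

We choose the remaining parameters in the order $\delta$, $b$, $k$, $R$. Here $\delta$ is small enough for Theorem 7.1 to apply to $\Psi$ and $\Psi'$ with range 3.

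### 7.2 Safe cells

**Definition 7.2** (Safe). A configuration $\eta$ is *safe at $z$* if the following both hold:

- no brick meeting $R\mathsf C_z$ is deep in $\eta$;
- for the KCM started from any configuration equal to $\eta$ on $R\mathsf C_z^+$, the expected number of deep bricks meeting $R\mathsf C_z$, integrated over the times in $[0,R]$, is at most $\exp(-R^{1/50})$.

This property depends only on the restriction of $\eta$ to $R\mathsf C_z^+$.

**Lemma 7.3** (Propagation of safety). *The $\mu$-probability of not being safe at $z$ is negligible. Moreover, let $k$ be a sufficiently large fixed integer and $\tau\in[2kT,3kT]$. The configuration at time $\tau$ is safe at $z$ except with negligible probability in each of the following cases:*

1. *the initial configuration is safe at all points of $z+A$, or at all points of $z+B$;*
2. *$\Xi$ is fixed, $\mathsf C_z^+\subset\langle O_z\rangle$, and $\nu_0=\mu$ on $RO_z$.*

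*Proof.* Sample the configuration in $R\mathsf C_z^+$ from $\mu$ and complete it in the way that maximises the integral in Definition 7.2. By Proposition 4.3 and (3.3), the mean of that integral is at most $R^C(e^{-n}+e^{-c\sqrt R})$. The first claim follows from Markov's inequality and (3.3).

Case 2 follows from the first claim and Lemma 6.2(1). A single $k$ suffices, since there are finitely many possibilities for $O_z$ up to translation.

For case 1, let $Z$ be $z+A$ or $z+B$. There is an open set $O$, whose closure lies in the interior of $\bigcup_{z'\in Z}\mathsf C_{z'}$, such that $\mathsf C_z^+\subset\langle O\rangle$. This is trivial for $A$. For $B$ it follows from Lemma 6.2(2) when $b'$ is large. By Proposition 4.4 and the definition of safety, $\|\nu_R-\mu\|_{RO}$ is negligible. Restart at time $R$ and conclude as in case 2. $\square$

### 7.3 Proof of Theorems 1 and 2

*Step 1: comparison with $\Psi$.* Fix $\tau\in[2kT,3kT]$. For $i\ge1$, let $\xi_i(z)$ be the indicator that the configuration at time $i\tau$ is safe at $z$.

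Let $\varepsilon_R$ be a negligible bound on the failure probabilities in Lemma 7.3. Call $z$ *ready* if the following both hold:

- $\mathsf C_z^+\subset\langle O_z\rangle$;
- from every configuration which agrees with the initial one on $RO_z$, the event $\xi_1(z)=0$ has probability at most $\sqrt{\varepsilon_R}$.

Readiness depends only on the seeds indexed by $\mathsf W_z$ and their contents. So it is finitely dependent in $z$, with range independent of $b$ and $R$.

Apply Lemma 7.3(2) to the worst completion of each content. By Markov's inequality, the first condition holds and the second fails with probability at most $\sqrt{\varepsilon_R}$. By Proposition 6.3, for $b$ and then $R$ large, the cells which are not ready are dominated by independent events of probability $\delta$.

Say that there is an *error* at $(z,i)$ if $\xi_i(z)=0$ although either $i=1$ and $z$ is ready, or $i\ge2$ and $\Psi(\xi_{i-1})(z)=1$. Conditionally on $\Xi$ and the past up to time $(i-1)\tau$, an error has negligible probability.

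We make errors local. An error at $(z,i)$ implies one of the following:

- during the $i$-th step, a time-ordered chain of clock rings, at sites within interaction range of one another, joins $R\mathsf C_z^+$ to a site at distance at least $R^2$ from it;
- the error also occurs when all clocks at distance at least $R^2$ from $R\mathsf C_z^+$ are switched off during that step.

The first event has probability at most $e^{-cR^2}$, since $T=o(R^2)$. So the union $E_{z,i}$ of the two events has negligible conditional probability. Given the past, it depends only on the clocks and coins within distance $R^2+C$ of $R\mathsf C_z^+$.

*Step 2: comparison with $\Psi'$.* Group the cells into *blocks* $RZ+[0,R)^2$ for $Z\in\mathbb Z^2$, and group the steps into *epochs* of $R$ steps. Let $\xi'_j(Z)$ be the indicator that $\xi_{jR}=1$ on the whole block $Z$.

Say that $(Z,j)$ is *spoilt* if $E_{z,i}$ occurs for some step $i$ of epoch $j$ and some $z$ with $\|z-RZ\|\le C_3R$. Here $C_3$ is large in terms of $b'$. Iterating $R$ times either the rule $A$ or the rule $B$ shows that, for $j\ge2$,
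$$\xi'_j(Z)\ge\Psi'(\xi'_{j-1})(Z)\qquad\text{unless }(Z,j)\text{ is spoilt}.$$

For each step $i$, conditionally on the past, the events $\bigcup_{z\in\text{block }Z}E_{z,i}$ are finitely dependent in $Z$ and have negligible probability. Applying [17] at each step, they are dominated jointly in $(Z,i)$ by independent events of negligible probability. Take the union over the steps of an epoch and over nearby blocks, and apply [17] once more. We find that, given the initial data, the spoilt points are dominated by independent events of probability $\delta/2$.

In the first epoch, $\xi'_1(Z)=1$ unless $(Z,1)$ is spoilt or $\Psi^{R-1}$, applied to the indicator of readiness, has a zero in the block. Regard the cells which are not ready as noise in the first step of $\Psi$. Such a zero is then joined to time 1 by a chain of zeros with steps in $A\times\{-1\}$. By Theorem 7.1, this second possibility has probability at most $CR^2e^{-cR}$. It is finitely dependent in $Z$ and is determined by the initial data. So it too is dominated by independent events of probability $\delta/2$.

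Altogether, $\xi'$ dominates the automaton $\Psi'$ with noise $\delta$, started from all ones.

*Step 3: conclusion.* Now fix $R\ge R_0$ large enough for the above, and let constants depend on it. Every sufficiently large $t$ can be written as $jR\tau$ with $j$ an integer and $\tau\in[2kT,3kT]$.

Suppose that at time $t$ a given brick starts a bad path of $s$ bricks. All but the last $n$ bricks of this path are deep, so the cells they meet are not safe. This yields a chain of zeros of $\xi'_j$ of diameter at least $cs-C$. By Theorem 7.1,
$$\nu_t\big(\operatorname{len}(z)\ge s\big)\le Ce^{-cs}\tag{7.1}$$
for all bricks $z$, all $s$ and all large $t$.

The bricks do not depend on $R$. So we may apply Proposition 4.4 with $R'=\lceil t/2\rceil$ in place of $R$, on the time interval $[t-R',t]$, with $K$ a translate of $[-2,2]^2$. By (7.1) with $s=\lceil R'^{1/25}\rceil$,
$$\|\nu_t-\mu\|_{x+[-t,t]^2}^2\le Ct^C\exp\big(-ct^{1/25}\big)$$
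for all large $t$, uniformly in $x$ and in the seeded initial configuration. This implies (1.1) and completes the proof of Theorems 1 and 2. $\square$
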